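\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\segment}[2]{\subsection{#2}\label{#1}}

\theoremstyle{definition}
\newtheorem*{thm*}{Theorem}
\newtheorem{sthm}[subsection]{Theorem}
\newtheorem{sprop}[subsection]{Proposition}
\newtheorem{slm}[subsection]{Lemma}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Om}{\Omega}
\newcommand{\Xbar}{\overline{X}}
\newcommand{\Fg}{\mathrm{Fin}_{\mathrm{gr}}}
\newcommand{\DDA}{\mathbb{D}\mathrm{A}}
\newcommand{\DDMdga}{\mathbb{D}\mathrm{Mdga}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
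\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator*{\colim}{colim}

\title[Morphisms of motivic dga's]
{A direct proof of the K-theoretic formula for morphisms of motivic dga's}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dan-Cohen and Schlank express the space of morphisms between the motivic
dga's of two smooth schemes as a limit of Adams pieces of K-theory spectra,
indexed by chains of maps of finite sets. We give a short proof of their
theorem, including the nonproper case and the general monadic resolution
theorem on which it rests. The main step is a formula for the iterates of
the free commutative algebra monad. We obtain it by extending a colimit
cocone monoidally and applying the Fubini theorem.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\segment{overview}{Overview}
Fix a separated Noetherian scheme $Z$, and let $\DDA(Z,\QQ)$ be the
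$\infty$-category of \'etale motives over $Z$ with rational coefficients.
The cohomological motive $C^*X$ of a smooth $Z$-scheme $X$ is a commutative
algebra, that is, an object of the $\infty$-category
\[
\DDMdga = \CAlg \DDA(Z,\QQ)
\]
of \emph{motivic dga's}. In \emph{Morphisms of rational motivic homotopy
types} \cite{DCS}, Dan-Cohen and Schlank view a morphism $C^*X \to C^*Y$ as
a motivic substitute for a morphism of schemes $Y \to X$, and compute the
space of all such morphisms in terms of K-theory. The purpose of this note
is to simplify the proof of their formula.

\segment{intromain}{Relation to K-theory, main theorem}
Write $\Fg^k$ for the groupoid of chains $S = (S_1 \to \cdots \to S_k)$ of
maps of finite sets, and put $s_1 = |S_1|$. Write $\Kk^{(e)}(V)$ for the
weight $e$ Adams piece of the rational K-theory of $V$, in the sense of
segment \ref{adams}. For proper $X$ the formula reads as follows.

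\begin{thm*}[{\cite[1.3.1]{DCS}}]
If $X$ and $Y$ are smooth over $Z$, and $X$ is proper of relative dimension
$d$, then
\[
\Hom_{\DDMdga}(C^*X, C^*Y) \simeq
\lim_{[k] \in \Delta} \Om^\infty
\prod_{[S] \in \pi_0 \Fg^k}
\Kk^{(ds_1)}(X^{S_1} \times Y)^{\Aut S}.
\]
\end{thm*}

\noindent
In theorem \ref{main} we prove the full statement \cite[3.6]{DCS}, in which
$X$ is the complement of a simple normal crossings divisor in a smooth
proper $Z$-scheme.

\segment{intromon}{Monadic resolution}
Let $M$ be the free commutative algebra monad. The bar resolution reduces
the categorical part of the theorem to an equivalence
\[
\tag{*}
M^k E \simeq \colim_{S \in \Fg^k} E^{\otimes S_1}.
\]
To pass from $k$ to $k+1$, one wants to expand $(M^kE)^{\otimes T}$ by the
distributive law and then take the colimit over finite sets $T$. The
difficulty, pointed out in \cite[1.4]{DCS}, is to make the expansion
coherently functorial in $T$. The proof given there goes around it. It
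introduces presheaf categories with Day convolution and their universal
property, uses the monoidality of three restriction functors, checks by
computing Kan extensions that a diagram of five presheaf categories
commutes, and translates the result back to $M$
\cite[2.8--2.16]{DCS}.

We construct the required functoriality instead. A cocone on $\Fg^k$ is a
functor from $\Fg^k$ to a category of arrows. Since $\Fg^{k+1}$ is the free
symmetric monoidal $\infty$-category on $\Fg^k$, this functor extends to
$\Fg^{k+1}$. The extension is a natural transformation whose restriction
over each $T$ is the distributive law. Nothing further needs to be
coherent, and (*) follows by Fubini (proposition \ref{iterate}).

On the motivic side, we use the localization sequence in place of
$h$-descent and the comparison with $h$-motives. We apply duality to $X$
alone and then take tensor powers. This treats all the $X^T$ at once,
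together with the action of $\Aut T$.

\segment{earlier}{Relation to earlier work}
Theorems \ref{resolution} and \ref{main}, their reduction to (*), the
freeness of $\Fg^{k+1}$, and the computation for a single $T$ are all in
\cite{DCS}; we prove here everything that we take from there. The use of
the bar resolution to study spaces of algebra maps is classical; see
Johnson--Noel \cite{JN}. In ordinary categories (*) is an instance of the
composition of species \cite{Joyal}, and Blans--Blom \cite[3.2.9]{BB} give a
related $\infty$-categorical formula for the composition product.

The closest later work known to us is that of Blans--Linskens
\cite[Theorem 4.1]{BL}, who describe relative free algebras as colimits over
monoidal envelopes (a result they note is also due to Nardin--Shah). The
induction step in (*) can be deduced from their more general theorem.
Their proof uses Day convolution to put an algebra structure on the colimit
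and, building on Antol\'in-Camarena--Barthel \cite{AB}, uses monoidal slice
categories to check its universal property. Our use of arrows is akin to
their use of slices. However, we only compare two colimits as objects, so
we need neither the algebra structure nor its universal property.

The duality statement \ref{duality} is also known: see \cite[3.3.1]{DCS}
and, in greater generality, D\'eglise--Dubouloz--{\O}stv{\ae}r
\cite[\S3.4]{DDO}. We include a short proof. The multiplicativity of normal
crossings cubes, used in \ref{powers}, appears for instance in \cite{AHI}.

\section{Monadic resolution}

\segment{notation}{}
Throughout this section $\Cc$ is a presentable symmetric monoidal
$\infty$-category whose tensor product preserves colimits in each variable.
The symbol $\Hom$ denotes a space of morphisms. We write $F$ for the free
commutative algebra functor, $U$ for the forgetful functor, and $M = UF$.

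The finite sets in a chain $S \in \Fg^k$ may be empty.\footnote{The word
``nonempty'' in \cite[2.2]{DCS} has to be dropped, since the empty set
indexes the summand $\one$ of $ME$.} We complete such a chain by the
convention $S_{k+1} = \{*\}$. In particular $\Fg^0$ is a point, at which
$S_1 = \{*\}$. Levelwise disjoint union makes $\Fg^{k+1}$ symmetric
monoidal, and the projections
\[
\pr_i : \Fg^{k+1} \to \Fg := \Fg^1, \qquad S \mapsto S_i
\qquad (1 \le i \le k+1)
\]
are symmetric monoidal functors.

\begin{sthm}[Monadic resolution]
\label{resolution}
For $A, B \in \CAlg \Cc$ there is a cosimplicial space $\mu$ with
\[
\mu^k \simeq \lim_{S \in \Fg^k} \Hom_\Cc\big( (UA)^{\otimes S_1}, UB \big)
\quad\text{and}\quad
\Hom_{\CAlg \Cc}(A,B) \simeq \lim_\Delta \mu .
\]
\end{sthm}

The proof occupies segments \ref{facts}--\ref{proofres}.

\segment{facts}{Background}
We rely on three standard facts, each of which is also used in \cite{DCS}.

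\begin{enumerate}
\item \emph{Free algebras} \cite[3.1.3.14]{HA}. The products of the
generator $E \to ME$ induce an equivalence
$\coprod_{n \ge 0} (E^{\otimes n})_{h\Sigma_n} \simeq ME$.
This applies in particular to $\infty$-categories under cartesian product,
where commutative algebras are symmetric monoidal $\infty$-categories.

\item \emph{Bar resolution} \cite[4.7.2.7, 4.7.3.14]{HA}. The functor $U$ is
monadic, so every algebra $A$ is the colimit of its bar construction, the
simplicial algebra $[k] \mapsto FM^kUA$.

\item \emph{Fubini} \cite[\S4.3.3]{HTT}. Let $p : \Gg \to \Hh$ be a functor
of small groupoids, let $\phi : \Gg \to \Cc$ and $\psi : \Hh \to \Cc$ be
functors, and let $\phi \to \psi \circ p$ be a natural transformation. If
its restriction to each homotopy fiber of $p$ is a colimit cocone, then
$\psi$ is the left Kan extension of $\phi$, and hence
$\colim \phi \simeq \colim \psi$.
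\end{enumerate}

\begin{slm}
\label{free}
For $k \ge 0$, the functor
\[
e : \Fg^k \to \Fg^{k+1}, \qquad
S \mapsto (S_1 \to \cdots \to S_k \to \{*\})
\]
exhibits $\Fg^{k+1}$ as the free symmetric monoidal $\infty$-category on
$\Fg^k$. Thus every functor from $\Fg^k$ to a symmetric monoidal
$\infty$-category has an essentially unique symmetric monoidal extension
along $e$.
\end{slm}

\begin{proof}
A chain of length $k+1$ is the disjoint union of its fibers over the
elements of its last set. An isomorphism of two such chains consists of a
bijection of their last sets and isomorphisms between the corresponding
fibers. So the functor
\[
\sigma_n : (\Fg^k)^n \to \Fg^{k+1}, \qquad
(S^{(1)}, \dots, S^{(n)}) \mapsto
e(S^{(1)}) \sqcup \cdots \sqcup e(S^{(n)})
\]
identifies $(\Fg^k)^n$ with the homotopy fiber of $\pr_{k+1}$ over
$\{1, \dots, n\}$, and identifies $((\Fg^k)^n)_{h\Sigma_n}$ with the
groupoid of chains whose last set has $n$ elements. Now apply
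\ref{facts}(1).
\end{proof}

\segment{omega}{Tensor powers}
By the case $k = 0$ of the lemma, an object $E \in \Cc$ extends to a
symmetric monoidal functor
\[
\Om_E : \Fg \to \Cc, \qquad T \mapsto E^{\otimes T}.
\]
In this notation \ref{facts}(1) says that $ME \simeq \colim \Om_E$. We
define $\Om^k_E : \Fg^k \to \Cc$ by $\Om^k_E(S) = \Om_E(S_1)$.

\begin{sprop}
\label{iterate}
For every $E \in \Cc$ and $k \ge 0$ we have $M^kE \simeq \colim \Om^k_E$.
\end{sprop}

\begin{proof}
For $k = 0$ both sides are $E$. Suppose we have a colimit cocone $c$ from
$\Om^k_E$ to $L := M^kE$, and view it as a functor
\[
c : \Fg^k \to \Fun(\Delta^1, \Cc), \qquad
S \mapsto \big( c_S : E^{\otimes S_1} \to L \big).
\]
Give $\Fun(\Delta^1, \Cc)$ the pointwise tensor product, so that source and
target are symmetric monoidal functors to $\Cc$. By lemma \ref{free}, $c$
extends to a symmetric monoidal functor
\[
\tilde c : \Fg^{k+1} \to \Fun(\Delta^1, \Cc).
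\]
The source of $\tilde c$ is a symmetric monoidal extension of $\Om^k_E$, and
so is $\Om^{k+1}_E = \Om_E \circ \pr_1$. The target of $\tilde c$ is a
symmetric monoidal extension of the constant functor $L$, and so is
$\Om_L \circ \pr_{k+1}$. By the uniqueness in lemma \ref{free}, $\tilde c$
is therefore a symmetric monoidal natural transformation
\[
\tilde c : \Om^{k+1}_E \to \Om_L \circ \pr_{k+1}
\]
which extends $c$.

Restrict $\tilde c$ to the fiber of $\pr_{k+1}$ over $\{1, \dots, n\}$, that
is, along $\sigma_n$. Since $\tilde c$ is monoidal, the restriction is the
cocone
\[
(S^{(1)}, \dots, S^{(n)}) \mapsto
c_{S^{(1)}} \otimes \cdots \otimes c_{S^{(n)}}
\]
with vertex $L^{\otimes n}$. This is a colimit cocone, because $c$ is one
and $\otimes$ preserves colimits in each variable. (For $n = 0$ it is the
identity of $\one$.) By \ref{facts}(3),
\[
\colim \Om^{k+1}_E \simeq \colim \Om_L \simeq ML = M^{k+1}E. \qedhere
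\]
\end{proof}

\segment{proofres}{Proof of theorem \ref{resolution}}
Let $\mu$ be the cosimplicial space of algebra maps from the bar
construction of $A$ to $B$. Its limit is $\Hom_{\CAlg \Cc}(A,B)$ by
\ref{facts}(2). By adjunction and proposition \ref{iterate},
\[
\mu^k \simeq \Hom_\Cc(M^kUA, UB) \simeq
\lim_{S \in \Fg^k} \Hom_\Cc\big( (UA)^{\otimes S_1}, UB \big).
\]
This proves the theorem. \qed

\segment{faces}{Remark}
Although we shall not need them, the structure maps of $\mu$ can be read off
up to homotopy. We suppress $U$. Let $\gamma_T : E^{\otimes T} \to ME$ be
the $T$-fold product of the generator, and for $t \in S_k$ let
$S|t \in \Fg^{k-1}$ be the fiber of $S$ over $t$. The cocones constructed
above satisfy
\[
c_S \simeq \gamma_{S_k} \circ \bigotimes_{t \in S_k} c_{S|t}.
\]
Now $\gamma_T$ is natural in $E$; for an algebra $R$, its composite with the
action $MR \to R$ is the $T$-fold product; and a product of maps
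$\gamma_{T_i}$ is $\gamma_{\coprod T_i}$. So if we write
$x_S = x \circ c_S$, then for $S \in \Fg^k$ and $x \in \mu^{k-1}$:
\begin{itemize}
\item $(d^0x)_S$ is the product in $B$ of the maps $x_{S|t}$, $t \in S_k$;
\item for $0 < i < k$, $(d^ix)_S = x_{S'}$, where $S'$ omits $S_{k+1-i}$;
\item $(d^kx)_S$ is $x_{S_2 \to \cdots \to S_k}$ precomposed with the
multiplication $A^{\otimes S_1} \to A^{\otimes S_2}$.
\end{itemize}
Likewise, for $x \in \mu^{k+1}$ and $0 \le i \le k$, $(s^ix)_S = x_{S''}$,
where $S''$ repeats $S_{k+1-i}$.

\section{Main theorem}

To deduce the main theorem, it remains to compute morphisms from
$(C^*X)^{\otimes T}$ to $C^*Y$ for a finite set $T$.

\segment{motives}{Background}
We write $\DDA(V)$ for $\DDA(V,\QQ)$, $\hom$ for its mapping spectra, and
$D$ for the internal Hom into $\one$. For a smooth morphism $q$, we write
$q_\sharp$ for the left adjoint of $q^*$. Products of schemes are taken over
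$Z$. We use the following parts of the six functor formalism.\footnote{See
\cite[\S3]{Ayoub} for \'etale motives, and \cite[\S\S2.3--2.4]{CD},
especially Theorem 2.4.50, for the formalism; compare
\cite[Appendix C]{Hoyois} on finiteness hypotheses on the base. The Thom
isomorphisms come from the orientation of rational motives
\cite[\S\S14, 16.2]{CD}, which is pulled back from $\Spec \ZZ$.}

\begin{enumerate}
\item For $q : V \to Z$ smooth, $C_*V = q_\sharp \one$ is a symmetric
monoidal functor of $V$, and $C^*V = q_*\one \simeq DC_*V$ naturally in $V$.

\item If $i$ is a closed immersion with open complement $j$, then $i_*$
commutes with base change, and
$j_\sharp j^* \to \mathrm{id} \to i_*i^*$ is a cofiber sequence.

\item If $f : V \to Z$ is smooth and proper, then $C_*V$ is dualizable. If
$f$ has relative dimension $d$, then $f_* \simeq f_\sharp(-d)[-2d]$.

\item The Thom motive of a vector bundle of rank $r$ is isomorphic to
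$\QQ(r)[2r]$ in the homotopy category, compatibly with isomorphisms of
bundles. Applied to sums of copies of $\Oo^d$, this shows that permutations
of $T$ act on $(\QQ(d)[2d])^{\otimes T}$, and hence on its dual, by maps
homotopic to the identity.
\end{enumerate}

\segment{cube}{Hypercube compactification}
Let $f : \Xbar \to Z$ be smooth and proper of relative dimension $d$, and
let $\iota : X \subset \Xbar$ be the complement of a relative simple normal
crossings divisor $W = \bigcup_{a \in I} W_a$. For $J \subset I$ put
$W_J = \bigcap_{a \in J} W_a$, with $W_\emptyset = \Xbar$. Each $W_J$ is
smooth and proper over $Z$.

Order the nonempty subsets of $I$ by reverse inclusion, and let $\KK I$ be
the poset obtained by adjoining two incomparable elements $l$, $u$ above all
of them.\footnote{In \cite[3.3]{DCS} the vertices are labeled by proper
subsets of $I$, which should be read as the complements $I \setminus J$.}
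The \emph{hypercube compactification} is the diagram
\[
\kappa(\iota) : \KK I \to \DDA(Z), \qquad
J \mapsto C_*W_J, \quad l \mapsto C_*\Xbar, \quad u \mapsto 0.
\]
Its colimit $P(\iota)$ is the cofiber of
$\colim_{J \neq \emptyset} C_*W_J \to C_*\Xbar$. In other words, $P(\iota)$
is the total cofiber of the cube $J \mapsto C_*W_J$.

\begin{sprop}
\label{duality}
We have $C^*X \simeq P(\iota)(-d)[-2d]$.
\end{sprop}

\begin{proof}
Let $i_J : W_J \to \Xbar$ be the inclusion, and let $\Phi \in \DDA(\Xbar)$
be the total fiber of the cube $J \mapsto i_{J*}\one$. We restrict this cube
using base change \ref{motives}(2). On $X$, all vertices with
$J \neq \emptyset$ vanish, so $\iota^*\Phi \simeq \one$. On $W_a$, all edges
$J \subset J \cup \{a\}$ become equivalences, so $\Phi|_{W_a} = 0$.

By the localization sequence, an object which vanishes on a closed subscheme
and on its complement is zero. Induction on the number of $W_a$ thus gives
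$\Phi|_W = 0$. The localization sequence for $W \subset \Xbar$ then gives
$\Phi \simeq \iota_\sharp \iota^* \Phi \simeq \iota_\sharp \one$.

By \ref{motives}(1), $DP(\iota)$ is the total fiber of the cube
$J \mapsto f_*i_{J*}\one$. Hence, by \ref{motives}(3),
\[
DP(\iota) \simeq f_*\Phi \simeq f_\sharp \iota_\sharp \one (-d)[-2d]
= C_*X(-d)[-2d].
\]
Finally $P(\iota)$, a finite colimit of dualizable objects, is dualizable.
Applying $D$ again gives $P(\iota) \simeq C^*X(d)[2d]$.
\end{proof}

\segment{adams}{Adams pieces of rational K-spectra}
Following \cite[3.4]{DCS}, for $V$ smooth over $Z$ we set
\[
\Kk^{(e)}(V) = \hom\big( C_*V, \QQ(e)[2e] \big).
\]
When $Z$ is regular of finite dimension, $\pi_j \Kk^{(e)}(V)$ is the weight
$e$ Adams eigenspace of $K_j(V) \otimes \QQ$ \cite[14.2.14, 16.2.18]{CD}.
This explains the notation, but plays no part in the proof.

For a finite set $T$, let $\iota^T$ be the inclusion $X^T \subset \Xbar^T$.
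Its complement is the union of the divisors $\pr_t^{-1}W_a$, indexed by
$(t,a) \in T \times I$. For $Y$ smooth over $Z$, we write
$\Kk^{(e)}\big(\kappa(\iota^T \times Y)\big)$ for the diagram of spectra
obtained by applying $\hom(- \otimes C_*Y, \QQ(e)[2e])$ to
$\kappa(\iota^T)$. Its vertices are $0$ and the spectra
$\Kk^{(e)}(V \times Y)$, where $V$ runs over the closed strata of $\Xbar^T$.
The group $\Aut T$ acts on its limit by permuting the factors of $\Xbar^T$.

\begin{sprop}
\label{powers}
For a set $T$ with $n$ elements there is an equivalence of spectra
\[
\hom\big( (C^*X)^{\otimes T}, C^*Y \big) \simeq
\lim \Kk^{(dn)}\big( \kappa(\iota^T \times Y) \big)
\]
which commutes up to homotopy with each element of $\Aut T$.
\end{sprop}

\begin{proof}
A subset of $T \times I$ is a family $(J_t)_{t \in T}$ of subsets of $I$,
and the corresponding stratum is $\prod_t W_{J_t}$. By \ref{motives}(1), the
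cube of $\iota^T$ is therefore the $T$-fold external tensor power of the
cube of $\iota$.

The total cofiber of a cube is given by its universal map to a cube which
vanishes away from the vertex $\emptyset$. The $T$-fold external power of
the universal map for $\iota$ is $\Aut T$-equivariant. It is again
universal, because total cofibers may be formed one factor at a time and
$\otimes$ is exact in each variable. So
$P(\iota^T) \simeq P(\iota)^{\otimes T}$ equivariantly. Proposition
\ref{duality} and \ref{motives}(4) now give an equivalence
\[
(C^*X)^{\otimes T} \simeq P(\iota^T)(-dn)[-2dn]
\]
which is equivariant up to homotopy. Since $C^*Y \simeq DC_*Y$, we conclude
that
\begin{align*}
\hom\big( (C^*X)^{\otimes T}, C^*Y \big)
&\simeq \hom\big( \colim \kappa(\iota^T) \otimes C_*Y, \QQ(dn)[2dn] \big) \\
&\simeq \lim \Kk^{(dn)}\big( \kappa(\iota^T \times Y) \big). \qedhere
\end{align*}
\end{proof}

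\begin{sthm}[Comparison with K-theory]
\label{main}
Let $Z$ be a separated Noetherian scheme, and let $X$, $Y$ be smooth over
$Z$, with $X$ of relative dimension $d$. Suppose that
$\iota : X \subset \Xbar$ exhibits $X$ as the complement of a relative simple
normal crossings divisor in a smooth proper $Z$-scheme. Then
\[
\Hom_{\DDMdga}(C^*X, C^*Y) \simeq
\lim_{[k] \in \Delta} \Om^\infty \lim_{S \in \Fg^k}
\Big( \lim \Kk^{(ds_1)}\big( \kappa(\iota^{S_1} \times Y) \big) \Big).
\]
The outer limit is that of the cosimplicial space $\mu$ of segment
\ref{proofres}, for $A = C^*X$ and $B = C^*Y$. If $X$ is proper, then
\[
\mu^k \simeq \Om^\infty \lim_{S \in \Fg^k} \Kk^{(ds_1)}(X^{S_1} \times Y)
\simeq \Om^\infty \prod_{[S] \in \pi_0 \Fg^k}
\Kk^{(ds_1)}(X^{S_1} \times Y)^{\Aut S}.
\]
\end{sthm}

\begin{proof}
By theorem \ref{resolution} for $\Cc = \DDA(Z)$, the space of morphisms is
$\lim_\Delta \mu$, where
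\[
\mu^k \simeq \Om^\infty \lim_{S \in \Fg^k}
\hom\big( (C^*X)^{\otimes S_1}, C^*Y \big).
\]
A limit over $\Fg^k$ is the product, over isomorphism classes $[S]$, of the
homotopy fixed points of the finite groups $\Aut S$. If a finite group $G$
acts on a rational spectrum $N$, then $\pi_*(N^{hG}) = (\pi_*N)^G$. So
$N^{hG}$ is the summand $N^G$ of $N$ cut out by the idempotent
$|G|^{-1} \sum_{g \in G} g$, and depends only on the action in the homotopy
category. We may therefore substitute proposition \ref{powers}, with
$T = S_1$, into each factor. This proves the general formula.

If $X$ is proper, take $\Xbar = X$ and $I = \emptyset$. Then
$\kappa(\iota^T)$ consists of the two objects $C_*(X^T)$ and $0$, and the
innermost limit is $\Kk^{(ds_1)}(X^{S_1} \times Y)$.
\end{proof}

\segment{last}{Remark}
The cosimplicial space $\mu$ is the one used in \cite{DCS}, so the homotopy
spectral sequence of \cite[3.8]{DCS} follows without change. Its structure
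maps are given by \ref{faces}. In particular, for proper $X$ the last coface
is induced by the Poincar\'e duals
\[
\Kk^{(ds_2)}(X^{S_2} \times Y) \to \Kk^{(ds_1)}(X^{S_1} \times Y)
\]
of pullback along the diagonal maps $X^{S_2} \to X^{S_1}$, as in
\cite[3.7]{DCS}. The coface $d^0$, which involves the product of $C^*Y$, is
the nonlinear one.

\end{document}
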